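\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Sharp growth conditions]{On the finite order hypothesis in converse theorems and in the Selberg class: the sharp growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M41, 11F66, 30B50, 44A10.}
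\keywords{Converse theorems; Selberg class; Phragm\'en-Lindel\"of principle; zero-free half-planes; Laplace transform}

\begin{abstract}
We determine exactly which growth bounds can replace the finite order hypothesis in the converse theorems of Hamburger and Weil and in the definition of the Selberg class. For Euler products with no zeros in $\Re s>1/2+\theta$, the threshold is $\log|F(\sigma+\I t)|\leq o(\e^{\pi|t|/(2\theta)})$. Under the Riemann hypothesis it rises by a further exponential.
\end{abstract}

\maketitle

\section{Introduction}

The converse theorems of Hamburger \cite{Hamburger}, Hecke \cite{Hecke}, and Weil \cite{Weil} recognize the Riemann zeta function and the $L$-functions of modular forms by their functional equations. They are the model for the axiomatic theory of $L$-functions begun by Selberg \cite{Selberg}; see \cite{C-G,K-P} for its basic results. All of these statements contain a growth hypothesis, namely finite order or boundedness in vertical strips. Checking it can be a serious problem even after the continuation and the functional equation are known \cite{G-S}.

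Let us state the axioms with this hypothesis left out. We write $s=\sigma+\I t$. Let $\cD$ be the class of non-zero Dirichlet series $F(s)=\sum a_n n^{-s}$, absolutely convergent for $\sigma>1$, such that $(s-1)^mF(s)$ is entire for some integer $m\geq0$ and
\begin{equation}
\label{eq: FE}
\gamma(s)F(s)=\overline{\gamma(1-\bar s)F(1-\bar s)},\qquad \gamma(s)=\epsilon_0Q^s\prod_{j=1}^{r}\Gamma(\lambda_js+\mu_j),
\end{equation}
where $r\geq 0$, $|\epsilon_0|=1$, $Q>0$, $\lambda_j>0$, and $\Re\mu_j\geq0$. By the order of $F$ we mean that of $(s-1)^mF(s)$. Let $\cE$ consist of those $F\in\cD$ which satisfy $a_n\ll_\varepsilon n^{\varepsilon}$ and have an Euler product, in the sense that $\log F(s)=\sum b_nn^{-s}$, with $b_n$ supported on prime powers and $b_n\ll n^{\vartheta}$ for some $\vartheta<1/2$. The latter series then converges absolutely for $\sigma>1$. The functions of finite order in $\cE$ form the Selberg class, and those in $\cD$ form the extended Selberg class. By Hamburger's theorem, a function of finite order in $\cD$ with $\gamma(s)=\pi^{-s/2}\Gamma(s/2)$ is a constant multiple of $\zeta$.

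Much work has gone into relaxing the conditions on poles, gamma factors, twists, and root numbers in such results; see for instance \cite{A-K,Booker,B-L-Z,Burnol,Knopp}. As for growth, the Phragm\'en-Lindel\"of principle shows that a bound $\exp(\e^{c|t|})$ with $c<\pi$ is as good as finite order. To our knowledge, it was not known whether this is the true limit, or whether an Euler product or information on the zeros allows one to go further. The closest constructions are those of Euler products with prescribed zeros and poles by Seip \cite{Seip}, Bochkov and Romanov \cite{B-R}, and Andersson \cite{Andersson}. The last of these reaches the whole plane, but it provides no functional equation.

In this article we find the exact conditions. Let $\omega\colon[0,\infty)\to[3,\infty)$ be non-decreasing and consider the bound
\begin{equation}
\label{eq: growth}
\log|F(\sigma+\I t)|\leq\omega(|t|)\qquad\text{for $-1\leq\sigma\leq2$ and all large $|t|$.}
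\end{equation}
We call $\omega$ \emph{sufficient} for a class if every member of the class that satisfies \eqref{eq: growth} has finite order. For $0\leq\theta\leq1/2$, let $\cE_\theta$ be the set of $F\in\cE$ having at most finitely many zeros in $\sigma>1/2+\theta$. Thus $\cE_{1/2}=\cE$, while $\cE_0$ corresponds to the Riemann hypothesis.

\begin{theorem}
\label{th: main}
Let $\omega\colon[0,\infty)\to[3,\infty)$ be non-decreasing.
\begin{enumerate}[label=(\roman*)]
\item The function $\omega$ is sufficient for $\cD$ if and only if
\[
\liminf_{t\to\infty}\frac{\log\omega(t)}{t}<\pi.
\]
\item For $0<\theta\leq1/2$, it is sufficient for $\cE_\theta$ if and only if
\[
\liminf_{t\to\infty}\omega(t)\,\e^{-\pi t/(2\theta)}=0.
\]
\item It is sufficient for $\cE_0$ if and only if
\[
\liminf_{t\to\infty}\frac{\log\log\omega(t)}{t}<\pi.
\]
\end{enumerate}
\end{theorem}

The sufficiency in (i) is the classical fact mentioned above. The sufficiency in (ii) and (iii) lies beyond the Phragm\'en-Lindel\"of range, as (i) itself shows, and we prove it in Section \ref{sec: sufficient} by counting zeros. The three necessity statements come from the following theorem. We count the trivial character as primitive, and we use $f\ll g$ and $f=O(g)$ interchangeably.

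\begin{theorem}
\label{th: examples}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\omega\colon[0,\infty)\to[1,\infty)$ satisfy $\liminf_{t\to\infty}t^{-1}\log\omega(t)\geq\pi$. There are real numbers $c_p\ll_\varepsilon p^\varepsilon$, indexed by the primes, such that for every primitive Dirichlet character $\chi$ the series $P(s,\chi)=\sum_pc_p\chi(p)p^{-s}$ extends to an entire function with
\[
P(s,\chi)=P(1-s,\bar\chi)\qquad\text{and}\qquad\log^{+}|P(s,\chi)|=o(\omega(|t|))
\]
as $|t|\to\infty$, uniformly in $\sigma$, and such that $P(s)=\sum_pc_pp^{-s}$ has infinite order.
\item Let $0<\theta\leq1/2$ and $\Lambda>0$. There is a completely multiplicative function $a\colon\mathbb{N}\to[-1,1]$ such that $H(s)=\sum a(n)n^{-s}$ extends to an entire function of infinite order, which has no zeros in $|\sigma-1/2|\geq\theta$ and satisfies
\[
H(s)=H(1-s)\qquad\text{and}\qquad H(s)\ll\exp\Bigl(\Lambda\cosh\frac{\pi t}{2\theta}\Bigr).
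\]
\end{enumerate}
\end{theorem}

Since these functions have trivial gamma factor, multiplication by them preserves any functional equation \eqref{eq: FE}. In particular, the condition in Theorem \ref{th: main}(i) is the exact one for the theorems of Hamburger and Weil; see Remark \ref{rk: converse}.

Three devices in our constructions come from earlier work. The use of Cauchy integrals of double exponentials to produce entire functions that are large only in a strip is classical and goes back to Mittag-Leffler. Broucke, Debruyne, and Vindas \cite{B-D-V} obtained entire Laplace transforms adapted to an arbitrary prescribed rate by regularizing the rate to an analytic function and shifting contours; we treat the function $\omega$ in this way. Finally, matching more and more moments by means of primes in short intervals is the method of \cite{Andersson}, where the first entire zero-free unimodular Euler product is attributed to Nazarov. In our setting the passage to primes destroys the functional equation, and the correction that restores it must itself be carried by primes. We meet both requirements at once, without losing anything in the growth, through a fixed point argument.

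\section{Main lemmas}
\label{sec: lemmas}

We shall need four lemmas. The first two concern Laplace transforms with a functional equation, and the other two allow us to pass to primes. From now on,
\[
z=s-\tfrac12=x+\I t,\qquad f^*(z)=\overline{f(-\bar z)}.
\]
Fix $b>0$. For a finite complex measure $\mu$ on $[0,\infty)$, a continuous function $\eta$ on $[0,\infty)$, and an entire function $R$, we write
\[
\widehat\mu(z)=\int\e^{-(z-b)u}\dif\mu(u),\qquad \|\eta\|=\sup_{u\geq0}\,(1+u)^2|\eta(u)|,\qquad [R]=\sup_{z\in\C}|R(z)|\e^{-|z|^2}.
\]
The first integral converges at least for $x\geq b$. We identify $\eta$ with the measure $\eta(u)\dif u$.

Let $h$ be an even entire function which is real on $\R$, so that $h^*=h$. We call $h$ \emph{admissible} for $b$ if there are constants $c,C>0$ such that
\[
\Re h(z)\geq c\e^{|t|}\quad\text{for }|x|\leq b/4,
\]
while $\Re h\leq0$ and $|h'|+|h''|\ll\e^{C|t|}$ on the line $x=b$. The next lemma says that an entire function of moderate growth can be made symmetric by adding a Laplace transform to it.

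\begin{lemma}
\label{lem: symmetrize}
Let $h$ be admissible for $b$ and let $\Lambda>0$. There are a constant $A=A(h,\Lambda)$, which tends to $0$ as $\Lambda\to\infty$, and an $\R$-linear map
\[
(\tau,R)\longmapsto\eta=\cT(\tau,R),
\]
defined for $\tau\in\R$ and entire $R$ with $[R]<\infty$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{it: norm} $\eta$ is continuous on $[0,\infty)$, $\|\eta\|<\infty$, and $\|\cT(0,R)\|\leq A[R]$;
\item\label{it: entire} $G=R+\widehat\eta$ extends to an entire function with $G^*=G$ and
\[
G(z)\ll\e^{t^2}+\e^{\Lambda|h(z)|}\qquad(0\leq x\leq b),
\]
and $G$ has infinite order if $\tau\neq0$;
\item\label{it: conj} replacing $R(z)$ by $\overline{R(\bar z)}$ replaces $\eta$ by $\bar\eta$;
\item\label{it: decay} if $0<b'<b$ and $\Lambda\Re h\leq M$ for $b'\leq x\leq b$, then
\[
\eta(u)\ll_b(|\tau|+A[R])\,\e^{M-(b-b')u}.
\]
\end{enumerate}
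\end{lemma}

\begin{proof}
Put $d=b/4$, $g(z)=\Lambda h(z)+z^2$, and $f=(R^*-R)\e^{-g}$. Then $f^*=-f$ and
\[
|f(z)|\leq2[R]\exp\bigl(2|z|^2-c\Lambda\e^{|t|}\bigr)\qquad(|x|\leq d).
\]
With vertical lines oriented upwards, set
\[
B(z)=\frac1{2\pi\I}\int_{\Re w=-d}\frac{f(w)}{z-w}\dif w\qquad(x>-d).
\]
For $x\geq0$ we have
\begin{equation}
\label{eq: B}
|B|+|B'|+|B''|\ll_b A_0(\Lambda)[R],\qquad A_0(\Lambda)=\int_{\R}\exp\bigl(2t^2-c\Lambda\e^{|t|}\bigr)\dif t,
\end{equation}
and $A_0(\Lambda)$ decays exponentially as $\Lambda\to\infty$. Because $f^*=-f$, the function $B^*$ is given by the same integral as $B$, taken over $\Re w=d$. Cauchy's formula therefore yields $B-B^*=f$ for $|x|<d$. Consequently $Z=(\tau+B)\e^{g}$ satisfies $Z-Z^*=R^*-R$, that is,
\begin{equation}
\label{eq: local symmetry}
(R+Z)^*=R+Z\qquad(|x|<d).
\end{equation}

We now define
\[
\psi(u)=\frac1{2\pi\I}\int_{x=b}Z(z)\e^{(z-b)u}\dif z\quad(u\in\R),\qquad \eta(u)=\psi(u)-\overline{\psi(-u)}\,\e^{-2bu}\quad(u\geq0).
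\]
On $x=b$, the function $\e^g$ and its first two derivatives are $\ll_h(1+\Lambda)^2\e^{-t^2/2}$. By \eqref{eq: B} and two integrations by parts,
\[
\psi(u)\ll_h(1+\Lambda)^2\bigl(|\tau|+A_0(\Lambda)[R]\bigr)(1+|u|)^{-2}.
\]
This gives \ref{it: norm}, with $A$ a large multiple of $(1+\Lambda)^2A_0(\Lambda)$. Linearity is clear, and \ref{it: conj} holds because $g(\bar z)=\overline{g(z)}$. Under the hypothesis of \ref{it: decay}, we have $Z\ll_b(|\tau|+A[R])\e^{M-t^2}$ for $b'\leq x\leq b$. We obtain \ref{it: decay} by moving the integral for $\psi(u)$ to $x=b'$ and estimating the one for $\psi(-u)$ on $x=b$.

For \ref{it: entire}, consider
\[
K(z)=\int_{-\infty}^0\psi(u)\e^{-(z-b)u}\dif u,\qquad K^*(z)=\int_0^\infty\overline{\psi(-u)}\,\e^{-2bu}\e^{-(z-b)u}\dif u.
\]
Both functions are bounded and continuous for $|x|\leq b$ and analytic for $|x|<b$. Fourier inversion shows that
\begin{equation}
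\label{eq: G}
G=R+Z-K-K^*
\end{equation}
on the line $x=b$. By Morera's theorem, this formula continues $G$ to $x>-d$. By \eqref{eq: local symmetry}, $G^*=G$ for $|x|<d$, and this relation continues $G$ to the whole plane. The upper bound follows from \eqref{eq: B} and \eqref{eq: G}. Finally, on the line $x=d$ we have $B(z)\to0$ as $|t|\to\infty$, by dominated convergence, and $|\e^{g}|\geq\exp(c\Lambda\e^{|t|}-t^2)$. Hence $G=(\tau+o(1))\e^g$ on that line, and $G$ has infinite order when $\tau\neq0$.
\end{proof}

The function $\cos(\pi z/(2b))$ is admissible for $b$. For Theorem \ref{th: examples}(i) we need a variant of $\cos\pi z$ that grows a little more slowly.

\begin{lemma}
\label{lem: regularize}
Let $\omega$ be as in Theorem \ref{th: examples}(i) and let $0<\delta<1/2$. There is a function $h$, admissible for $b=1$, such that:
\begin{enumerate}[label=(\alph*)]
\item $h(z)=o(\omega(|t|))$ as $|t|\to\infty$, uniformly for $|x|\leq1$;
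\item $\Re h\leq0$ for $1/2+\delta\leq x\leq1$;
\item $\Re h$ is bounded above on each strip $b'\leq x\leq1$ with $b'>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\max(0,\pi t-\log\omega(t))+\sqrt t$ is locally bounded and is $o(t)$. Its least concave majorant $v_0$ on $[0,\infty)$ is thus non-decreasing, with slope tending to $0$. Put $v(t)=v_0(\max(|t|,t_0))$, where $t_0$ is so large that $|v'|\leq\e^{-4}\delta/4$ almost everywhere, and set
\[
V(z)=\frac1{\sqrt\pi}\int_\R v(y)\e^{(z-\I y)^2}\dif y,\qquad\text{so that}\qquad V'(z)=\frac{-\I}{\sqrt\pi}\int_\R v'(y)\e^{(z-\I y)^2}\dif y.
\]
The function $V$ is entire, even, and real on both axes, and $V(\I t)=v(t)+O(1)$. For $|x|\leq2$ we have $|V'|\leq\delta/4$, and $V'\to0$ uniformly as $|t|\to\infty$. It follows that, for $|x|\leq1$,
\[
\Re V=v(t)+O(1),\qquad V''=O(1),\qquad|\Im V|\leq\delta/4,\qquad\Im V\to0\quad(|t|\to\infty).
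\]

We take $h(z)=\e^{-V(z)}\cos\pi z$. For $|x|\leq1$, the functions $h$, $h'$, and $h''$ are
\[
\ll\e^{\pi|t|-v(t)}\leq\min\bigl(\e^{\pi|t|},\,\omega(|t|)\e^{-\sqrt{|t|}}\bigr),
\]
which proves (a). Next, $|\arg\cos\pi z|\leq\pi|x|$ when $|x|<1/2$. For $|x|\leq1/4$ this gives $|\arg h|\leq\pi/3$, whence $\Re h\gg\e^{\pi|t|-v(t)}\gg\e^{|t|}$. For $1/2<x\leq1$ it gives
\[
|\arg(-h)|\leq\pi(1-x)+|\Im V|,
\]
so $\Re h\leq0$ as soon as $|\Im V|\leq\pi(x-1/2)$. This proves (b) and (c) and completes the verification of admissibility.
\end{proof}

We turn to the primes. For $(l,q)=1$, consider the measures
\[
\varpi=\sum_p\frac{\log p}{p}\,\delta_{\log p},\qquad\varpi_{q,l}=\varphi(q)\sum_{p\equiv l\bmod q}\frac{\log p}{p}\,\delta_{\log p}.
\]
The Siegel-Walfisz theorem and partial summation give
\begin{equation}
\label{eq: SW}
\varpi_{q,l}(J)=|J|+O\bigl((1+v)^{-13}\bigr),
\end{equation}
uniformly for $v\geq0$, $q\leq1+v$, and intervals $J\subset[v,\infty)$ of length $|J|\leq1$. We divide $I_k=[k-1,k)$ into $k^{12}$ half-open intervals of equal length, which we call its \emph{cells}. A measure will be called \emph{$k$-null} if it annihilates all polynomials of degree less than $k^3$.

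\begin{lemma}
\label{lem: primes}
There is an integer $k_0$ such that for all $k>k_0$ and $q\leq k$ there is a linear map $\lambda\mapsto D_{k,q}\lambda=f\varpi$ on the complex measures on $I_k$, commuting with conjugation, for which
\[
|f|\leq130\max_{J\text{ cell of }I_k}\frac{|\lambda|(J)}{|J|}
\]
and $f\varpi_{q,l}-\lambda$ is $k$-null whenever $(l,q)=1$.
\end{lemma}

\begin{proof}
The primes with $\log p\in I_k$ exceed $q$, so we may define $f$ separately on each reduced class $l$. Let $\pi_l$ be the restriction of $\varpi_{q,l}$ to $I_k$ and put $m=k^3$. If $k_0$ is large, \eqref{eq: SW} shows that $\pi_l(J)\geq|J|/2$ for all intervals $J\subset I_k$ of length at least $k^{-12}$. Let $f_0$ be equal to $\lambda(J)/\pi_l(J)$ on each cell $J$. Since $\pi_l$ has more than $m$ atoms, there is a unique polynomial $Y$ of degree less than $m$ for which $(f_0+Y)\pi_l-\lambda$ is $k$-null. We take $f=f_0+Y$.

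It remains to bound $S=\sup_{I_k}|Y|$. Markov's inequality gives $|Y'|\leq2m^2S$ on $I_k$, so $|Y|\geq S/2$ on a subinterval of length $1/(4m^2)$. On each cell $J$, the measure $\lambda-f_0\pi_l$ has mass zero and total variation at most $2|\lambda|(J)$. Therefore
\[
\frac{S^2}{32m^2}\leq\int|Y|^2\dif\pi_l=\int\overline{Y}\dif(\lambda-f_0\pi_l)\leq4m^2Sk^{-12}|\lambda|(I_k).
\]
Hence $S\leq128|\lambda|(I_k)$. As $|f_0|\leq2|\lambda|(J)/|J|$ on $J$, the lemma follows.
\end{proof}

It will be important that the constant in Lemma \ref{lem: primes} does not depend on $k$. Our last lemma shows that the errors left by this discretization are within the reach of Lemma \ref{lem: symmetrize}.

\begin{lemma}
\label{lem: null}
If $\nu$ is a $k$-null measure on $[0,k]$, then $[\widehat\nu]\ll_b\e^{-9k^3}|\nu|([0,k])$.
\end{lemma}

\begin{proof}
Put $m=k^3$ and $r=|z-b|$. On $[0,k]$, the function $\e^{-(z-b)u}$ differs from its Taylor polynomial of degree $m-1$ by at most
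\[
\e^{rk}\frac{(rk)^m}{m!}\leq\e^{rk}\Bigl(\frac{\e r}{k^2}\Bigr)^m\leq\e^{r^2/2+k^2}\Bigl(\frac{\e}{\sqrt k}\Bigr)^m\ll_b\e^{|z|^2-9m}.
\]
Here we used $rk\leq r^2/4+k^2$ and $r^m\leq m^{m/2}\e^{r^2/4}$.
\end{proof}

\section{The counterexamples}
\label{sec: examples}

We can now prove Theorem \ref{th: examples} and deduce the necessity of the conditions in Theorem \ref{th: main}. When $D_{k,q}$ is applied to a measure on $[0,\infty)$, that measure is first restricted to $I_k$.

\begin{example}[Proof of Theorem \ref{th: examples}(i)]
Take $b=1$, and let $q_k$ be the largest factorial not exceeding $k$. The letter $\chi$ will run over all primitive characters. If $\chi$ has conductor $N_\chi$, let $U_\chi\geq k_0$ be an integer such that $N_\chi\mid q_k$ for all $k>U_\chi$, and let $h_\chi$ be given by Lemma \ref{lem: regularize} with $\delta=1/(3N_\chi)$. These choices, and those of $M_\chi$ and $\Lambda_\chi$ below, are made to depend on $N_\chi$ only.

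Let $X$ be the real Banach space of families $\eta=(\eta_\chi)$ of continuous functions on $[0,\infty)$ such that $\eta_{\bar\chi}=\overline{\eta_\chi}$ and $\|\eta\|_X=\sum_\chi\|\eta_\chi\|<\infty$. To $\eta\in X$ we attach the measure
\[
\alpha=\sum_\chi\sum_{k>U_\chi}\bar\chi\,D_{k,q_k}\eta_\chi,
\]
where a character acts on a measure by multiplying the mass at $\log p$ by its value at $p$. This measure is real, and $\alpha=f\varpi$ with
\begin{equation}
\label{eq: density}
|f|\leq130\sum_\chi\sup_{I_k}|\eta_\chi|\leq130k^{-2}\|\eta\|_X\qquad\text{on }I_k.
\end{equation}
Suppose that $k>\max(U_\chi,U_{\chi'})$. By Lemma \ref{lem: primes}, the measure $\chi\overline{\chi'}D_{k,q_k}\eta_{\chi'}$ has the same moments of order less than $k^3$ as the restriction to $I_k$ of
\[
\frac1{\varphi(q_k)}\sum_{\substack{l\bmod q_k\\(l,q_k)=1}}\chi(l)\overline{\chi'(l)}\,\eta_{\chi'},
\]
which is $\eta_\chi$ if $\chi'=\chi$ and zero otherwise. So $\chi\alpha-\eta_\chi$ is $k$-null on $I_k$ for every $k>U_\chi$. Its total variation is $O(\|\eta\|_X)$. We apply Lemma \ref{lem: null} to these blocks and estimate the contribution of $[0,U_\chi)$ trivially. It follows that $R_\chi=\widehat{\chi\alpha}-\widehat{\eta_\chi}$ is entire and that
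\[
[R_\chi]\leq M_\chi\|\eta\|_X,
\]
with a constant $M_\chi$ determined by $U_\chi$. Moreover, $R_{\bar\chi}(z)=\overline{R_\chi(\bar z)}$.

We now choose the numbers $\Lambda_\chi$ so large that
\begin{equation}
\label{eq: small}
\sum_\chi A(h_\chi,\Lambda_\chi)M_\chi\leq\tfrac12,
\end{equation}
and we denote by $\cT_\chi$ the corresponding maps from Lemma \ref{lem: symmetrize}. Put $\tau_\chi=1$ for the trivial character and $\tau_\chi=0$ for all others. By parts \ref{it: norm} and \ref{it: conj} of that lemma, $\eta\mapsto(\cT_\chi(\tau_\chi,R_\chi))_\chi$ is a contraction of $X$. Let $\eta$ be its fixed point and put $c_p=f(\log p)\sqrt p\log p$. Then
\[
P(s,\chi)=\widehat{\chi\alpha}(z)=R_\chi(z)+\widehat{\eta_\chi}(z)\qquad(x\geq1).
\]
By Lemma \ref{lem: symmetrize}\ref{it: entire}, this function is entire, it satisfies
\[
P(s,\chi)=\overline{P(1-\bar s,\chi)}=P(1-s,\bar\chi),
\]
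and it has infinite order for the trivial character. It is bounded for $x\geq1$, while
\[
\log^+|P(s,\chi)|\leq t^2+\Lambda_\chi|h_\chi(z)|+O_\chi(1)=o(\omega(|t|))\qquad(0\leq x\leq1).
\]
The functional equation carries the estimate over to $x\leq0$.

To bound the coefficients, fix $1/2<b'<1$. By Lemma \ref{lem: regularize}, each function $\Lambda_\chi\Re h_\chi$ is bounded above on $b'\leq x\leq1$, and all but finitely many of them are non-positive there. So they have a common upper bound. Lemma \ref{lem: symmetrize}\ref{it: decay} and \eqref{eq: small} now give $\sum_\chi\sup_{I_k}|\eta_\chi|\ll_{b'}\e^{-(1-b')k}$. By \eqref{eq: density}, $c_p\ll_{b'}p^{b'-1/2}\log p$, as required.
\end{example}

\begin{example}[Proof of Theorem \ref{th: examples}(ii)]
We use Lemma \ref{lem: symmetrize} with $b=\theta$, $h(z)=\cos(\pi z/(2\theta))$, and the given $\Lambda$. Since $\Lambda$ is now fixed, the contraction has to come from the discretization. We must also account for the composite numbers.

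Let $U>k_0$ be a large integer, and let $X$ now be the Banach space of real measures on $[0,\infty)$ with finite norm
\[
\|\lambda\|_X=\max\Bigl(|\lambda|([0,U)),\ \sup_{k>U}\,\max_{J\text{ cell of }I_k}k^2\frac{|\lambda|(J)}{|J|}\Bigr).
\]
For real continuous functions we have $\|\eta\|_X\leq\|\eta\|$, whatever the value of $U$.

We first define a measure $D\lambda$ carried by the logarithms of primes. On $I_k$ with $k>U$, we let it be $D_{k,1}\lambda$. To treat $[0,U)$, put $m=U^3$ and divide $[U/2,U)$ into $2m$ equal intervals. By \eqref{eq: SW}, each of them contains the logarithm of a prime. Choosing one from every second interval, we obtain points $u_1<\dots<u_m$ with $|u_i-u_j|\geq|i-j|U/(4m)$. The Lagrange basis polynomials $\ell_j$ for these nodes satisfy
\[
\sum_{j=1}^m|\ell_j(u)|\leq\sum_{j=1}^m\frac{(4m)^{m-1}}{(j-1)!\,(m-j)!}=\frac{(8m)^{m-1}}{(m-1)!}\leq\e^{8m}\qquad(0\leq u\leq U).
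\]
On $[0,U)$ we let $D\lambda=\sum_j\bigl(\int_{[0,U)}\ell_j\dif\lambda\bigr)\delta_{u_j}$. Then $D\lambda-\lambda$ is $U$-null on $[0,U)$ and $k$-null on $I_k$ for $k>U$. By Lemma \ref{lem: null}, its transform $R_\lambda$ is entire and
\[
[R_\lambda]\ll\Bigl(\e^{-U^3}+\sum_{k>U}\e^{-9k^3}\Bigr)\|\lambda\|_X.
\]
We fix $U$ so large that $A[R_\lambda]\leq\|\lambda\|_X/4$.

Write $D\lambda=\sum_p\alpha_p\delta_{\log p}$. There is a constant $C_1$, depending on $U$, such that
\[
|\alpha_p|\leq C_1\|\lambda\|_X\beta_p,\qquad\beta_p=\frac{\log p}{p(1+\log p)^2}.
\]
We extend $\alpha_p$ to a completely multiplicative sequence $\alpha_n$ and set
\[
N(\lambda)=\sum_{n\text{ composite}}\alpha_n\delta_{\log n}.
\]
The measure $\beta=\sum\beta_p\delta_{\log p}=(1+u)^{-2}\varpi$ has finite mass $M$. We claim that its convolution powers satisfy
\begin{equation}
\label{eq: convolution}
\|\beta^{*r}\|_X\leq C_2^{\,r}\qquad(r\geq2).
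\end{equation}
The mass of $[0,U)$ is at most $M^r$. Let $J$ be a cell of $I_k$ with $k>U$. If a sum of $r$ numbers lies in $J$, then one of them is at least $v=(k-1)/r$. Since $1+v\geq k/r$, it follows from \eqref{eq: SW} that every interval $J'\subset[v,\infty)$ of length at most $|J|=k^{-12}$ satisfies
\[
\beta(J')\ll(1+v)^{-2}\bigl(|J|+(1+v)^{-12}\bigr)\ll r^{14}k^{-2}|J|.
\]
Integrating first in the large variable, we get $\beta^{*r}(J)\ll r^{15}M^{r-1}k^{-2}|J|$. This proves \eqref{eq: convolution}.

Let $\lambda$ and $\lambda'$ lie in the closed ball of radius $\rho$ about $0$ in $X$. We group the composite numbers by their number $r$ of prime factors, counted with multiplicity, and obtain
\[
\|N(\lambda)-N(\lambda')\|_X\leq\sum_{r\geq2}r(C_1C_2)^r\rho^{r-1}\|\lambda-\lambda'\|_X\leq\tfrac14\|\lambda-\lambda'\|_X,
\]
provided that $\rho$ is small. We also require $C_1\rho\leq1$. Choose $\tau>0$ with $\|\cT(\tau,0)\|\leq\rho/2$. The function $\cT(\tau,R_\lambda)$ is real by Lemma \ref{lem: symmetrize}\ref{it: conj}, and the map
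\[
\lambda\longmapsto\cT(\tau,R_\lambda)-N(\lambda)
\]
sends the ball into itself, with Lipschitz constant at most $1/2$. Let $\lambda$ be its fixed point and put $\eta=\cT(\tau,R_\lambda)$. Then
\[
\sum_{n\geq2}\alpha_n\delta_{\log n}=D\lambda+N(\lambda)=(D\lambda-\lambda)+\eta.
\]
With $a(n)=\alpha_nn^{1/2+\theta}$, this means that
\[
H(s)=1+R_\lambda(z)+\widehat\eta(z)\qquad(x\geq\theta).
\]
Since $|\alpha_p|\leq\beta_p\leq1/p$ and $\sum\beta_p<\infty$, we have $|a(n)|\leq1$, and the Euler product shows that $H$ is bounded and zero-free for $x\geq\theta$. The remaining assertions follow from Lemma \ref{lem: symmetrize}\ref{it: entire}, because $a(n)$ is real and $|h(z)|\leq\cosh(\pi t/(2\theta))$.
\end{example}

\begin{example}[Necessity in Theorem \ref{th: main}]
\label{ex: necessity}
In all three cases we take $\gamma=1$. If the condition in (i) fails, then $1+P$ belongs to $\cD$, satisfies \eqref{eq: growth}, and has infinite order. If the condition in (ii) fails, then $\omega(t)\geq\Lambda\e^{\pi t/(2\theta)}$ for some $\Lambda>0$ and all large $t$, and $H\in\cE_\theta$ serves.

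If the condition in (iii) fails, we apply Theorem \ref{th: examples}(i) with $\log\omega$ in place of $\omega$ and take $F=\e^{P}$. This function has no zeros, it has infinite order, and
\[
\log|F(s)|\leq|P(s)|\leq\omega(|t|)^{o(1)}.
\]
Its coefficients are multiplicative, with $a_{p^j}=c_p^j/j!$. Given $\varepsilon>0$, we have $|a_{p^j}|\leq p^{j\varepsilon}$ for all but finitely many $p$, and $|a_{p^j}|\leq\e^{|c_p|}$ for the others. Thus $a_n\ll_\varepsilon n^\varepsilon$ and $F\in\cE_0$.
\end{example}

\begin{remark}
\label{rk: converse}
The functions in Example \ref{ex: necessity} still satisfy \eqref{eq: growth} after multiplication by a function of polynomial growth. The product $\zeta\cdot(1+P)$ therefore shows that Hamburger's theorem holds with \eqref{eq: growth} in place of finite order exactly when $\liminf t^{-1}\log\omega(t)<\pi$. Likewise, $\zeta\e^{P}$ is an Euler product with the same functional equation and the same zeros as $\zeta$.

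The same criterion is the exact one in Weil's theorem, for series normalized to converge absolutely in $\sigma>1$ and to have center $1/2$. When it holds, Lemma \ref{lem: PL} below turns \eqref{eq: growth} for a twist into boundedness of the completed twist in vertical strips. When it fails, let $L$ and $\widetilde L$ be the normalized series of a non-zero cusp form and of its image under the Fricke involution. Twisting respects products, and $P(s,\chi)=P(1-s,\bar\chi)$. So the twists of $L\cdot(1+P)$ and $\widetilde L\cdot(1+P)$ by primitive characters of conductor prime to the level are entire, satisfy \eqref{eq: growth}, and obey the same functional equations as those of $L$ and $\widetilde L$. However, $L\cdot(1+P)$ has infinite order, so it does not come from a modular form.
\end{remark}

\section{The sufficient conditions}
\label{sec: sufficient}

It remains to prove the ``if'' parts of Theorem \ref{th: main}. We use the Phragm\'en-Lindel\"of principle in the following form.

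\begin{lemma}
\label{lem: PL}
Let $f$ be entire and polynomially bounded on each vertical line with $|x|>1/2$. Suppose that $0<c<\pi$ and that $\log|f(x\pm\I T)|\leq\e^{cT}$ for $|x|\leq3/4$, along a sequence $T\to\infty$. Then $f$ is polynomially bounded on some strip $|x|\leq x_0$ with $x_0>1/2$.
\end{lemma}

\begin{proof}
Choose $x_0\in(1/2,3/4)$ and $c'$ with $c<c'<\pi/(2x_0)$. Take an integer $n\geq0$ such that $f(z)(z+2)^{-n}$ is bounded on $x=\pm x_0$. Apply the maximum principle to
\[
f(z)(z+2)^{-n}\exp(-\varepsilon\cos c'z)
\]
on the rectangle $|x|\leq x_0$, $|t|\leq T$. Then let $T\to\infty$, and afterwards $\varepsilon\to0$.
\end{proof}

If $F\in\cD$, the functional equation and Stirling's formula show that $(s-1)^mF(s)$ is polynomially bounded on each vertical line with $|x|>1/2$, and that it is $O(\e^{|z|^2})$ for $|x|\geq x_0>1/2$. So Lemma \ref{lem: PL} gives the sufficiency in (i). In the other two cases $F$ is too large for the lemma. We shall first show that $F$ has few zeros, and then apply the lemma to the entire part of a logarithmic derivative.

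\begin{proof}[Proof of sufficiency in Theorem \ref{th: main}(ii) and (iii)]
Let $F\in\cE_\theta$ satisfy \eqref{eq: growth}, where $0\leq\theta\leq1/2$. If $\theta>0$, put $\kappa=\pi/(2\theta)$ and let $T\to\infty$ along a sequence on which $\omega(T)=o(\e^{\kappa T})$. If $\theta=0$, let $T\to\infty$ along a sequence on which
\begin{equation}
\label{eq: triple}
\omega(T)\leq\exp(\e^{cT}),\qquad\text{with }0<c<\pi.
\end{equation}
Note that \eqref{eq: triple} eventually holds in the first case as well, with $c=1$.

Let $m\geq0$ be the order of the pole of $F$ at $1$, and put $\xi(z)=s^m(1-s)^m\gamma(s)F(s)$. This function is analytic for $\sigma>0$ and satisfies $\xi^*=\xi$, so it is entire. Its zeros $\varrho$ lie in $|x|\leq1/2$, and all but finitely many of them lie in $|x|\leq\theta$. The Euler product and Stirling's formula give
\begin{equation}
\label{eq: outside}
\frac{\xi'}{\xi}(z)\ll_{x_0}\log(2+|z|)\qquad(|x|\geq x_0>1/2).
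\end{equation}

We first bound $\xi'/\xi$ on average over
\[
S_T=\{z:\ |x|\leq1,\ T-13\leq|t|\leq T-11\}.
\]
Let $z_0=3/2\pm\I(T-12)$. By \eqref{eq: growth} and the relation $\xi^*=\xi$, we have $|\xi(z)/\xi(z_0)|\leq\e^{M}$ for $|z-z_0|\leq12$, where $M=\omega(T)+O(T)$. By Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Titchmarsh}, there are $O(M)$ zeros with $|\varrho-z_0|\leq6$, and
\[
\frac{\xi'}{\xi}(z)=\sum_{|\varrho-z_0|\leq6}\frac1{z-\varrho}+O(M)\qquad(|z-z_0|\leq3).
\]
The two discs of radius $3$ cover $S_T$, and $1/|z|$ is locally integrable in the plane. Hence
\begin{equation}
\label{eq: area}
\iint_{S_T}\Bigl|\frac{\xi'}{\xi}(z)\Bigr|\dif x\dif t\ll\omega(T)+T.
\end{equation}

Next, we need $x_0\in(1/2,1]$ and an entire function $\Psi$ such that
\begin{equation}
\label{eq: test}
\Re\Psi>0\quad(|x|\leq\theta),\qquad\Psi(z)\ll\e^{-|t|}\quad(|x|\leq x_0),
\end{equation}
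and such that $(\omega(T)+T)\Psi(z)\to0$ uniformly for $|x|\leq x_0$ and $|t|=T+O(1)$. If $\theta=0$, we choose $x_0$ and $c'$ with $c<c'<\pi/(2x_0)$ and take $\Psi(z)=\exp(-\cos c'z)$. If $\theta>0$, we take $x_0=1$ and
\[
\Psi(z)=\int_\R\frac{\e^{(z-\I y)^2}}{1+\cosh\kappa y}\dif y,
\]
which is entire and $O(\e^{-\kappa|t|})$ for $|x|\leq1$. On the imaginary axis, and hence for $|x|<2\theta$, it equals
\[
\int_\R\frac{\e^{-y^2}}{1+\cos\kappa(z-\I y)}\dif y.
\]
This has positive real part for $|x|\leq\theta$, because $\Re\cos\kappa z\geq0$ there.

Fix $y\in\R$. By \eqref{eq: area}, there are $T',T''\in[T-13,T-11]$ such that the segments $|x|\leq1$, $t\in\{T',-T''\}$, contain no zero of $\xi$, and the integral of $|\xi'/\xi|$ over them is $O(\omega(T)+T)$. We integrate $\Psi(z-\I y)\xi'(z)/\xi(z)$ around the rectangle $|x|\leq x_0$, $-T''\leq t\leq T'$. The horizontal sides contribute $o(1)$ as $T\to\infty$. On the vertical sides we use \eqref{eq: outside} and \eqref{eq: test}. The result is
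\[
\sum_{-T''<\Im\varrho<T'}\Re\Psi(\varrho-\I y)\leq C\log(2+|y|)+o(1),
\]
with $C$ independent of $y$ and $T$. The finitely many zeros outside $|x|\leq\theta$ contribute $O(1)$, uniformly in $y$. All the other terms are positive, and they are bounded away from zero when $|\Im\varrho-y|\leq1$. Letting $T\to\infty$, we conclude that, with multiplicities,
\begin{equation}
\label{eq: count}
\#\{\varrho:\ |\Im\varrho-y|\leq1\}\ll\log(2+|y|).
\end{equation}

We can therefore form the Weierstrass product
\[
\Pi(z)=z^{m_0}\prod_{\varrho\neq0}\Bigl(1-\frac z\varrho\Bigr)\e^{z/\varrho},
\]
where $m_0$ is the order of $\xi$ at $0$. It has finite order, and $f=\xi'/\xi-\Pi'/\Pi$ is entire. Splitting the sum for $\Pi'/\Pi$ at $|\varrho|=2|z|$ and using \eqref{eq: count}, we find that $\Pi'/\Pi\ll_{x_1}|z|^2$ for $|x|\geq x_1>1/2$. By \eqref{eq: outside}, $f$ obeys the same bound there. Splitting at $|\varrho|=2T$, we find that the integral of $|\Pi'/\Pi|$ over $S_T$ is $O(T^2)$. Thus \eqref{eq: area} and the mean value property give
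\[
f(x\pm\I(T-12))\ll\omega(T)+T^2\qquad(|x|\leq3/4).
\]
In view of \eqref{eq: triple}, Lemma \ref{lem: PL} applies to $f$ with any exponent in $(c,\pi)$. So $f$ is polynomially bounded in the whole plane, and it is a polynomial. It follows that $\xi$ is $\Pi$ times the exponential of a polynomial. Since $1/\gamma$ is entire of finite order, $F$ has finite order.
\end{proof}

\begin{remark}
Let $F\in\cE$ have infinite order and satisfy \eqref{eq: growth} with $\omega(t)\ll\e^{Ct}$. Theorem \ref{th: main}(ii) shows that $C\geq\pi$ and that $F$ has infinitely many zeros in $\sigma>1/2+\theta$ for every $\theta<\pi/(2C)$. In particular, the real parts of the zeros of the function $H$ in Theorem \ref{th: examples}(ii) have supremum exactly $1/2+\theta$.
\end{remark}

\end{document}
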